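\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\S{\mathbb{S}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\Q{\mathcal{Q}}
\def\N{\mathcal{N}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Isometric minimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 53C43}
\keywords{Minimal surface, sphere, isometric deformation, associated family, spectral curve, Nevanlinna--Pick problem}

\begin{abstract}
We determine all minimal surfaces in spheres, of any codimension, that are isometric to a given minimal surface $f$ of infinite order. This local hypothesis excludes only the superminimal surfaces, which are rigid, and surfaces obtained by integrating algebraic ordinary differential equations. Every minimal surface isometric to $f$ is an orthogonal sum of linear images of associated surfaces of $f$. The moduli space is the solution set of a Nevanlinna--Pick type problem on a compact bordered Riemann surface. For a generic $f$ in any $\S^n$, the only isometric minimal surfaces are the direct sums of its associated surfaces. An example in $\S^5$ shows that the hypothesis on the order cannot be dropped.
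\end{abstract}

\maketitle

\section{Introduction}

The Gauss map of a minimal surface in Euclidean space is holomorphic. Calabi \cite{Ca} and Lawson \cite{L} used this to describe the minimal surfaces that share a given metric. That tool is missing in spheres, where the following question goes back to Lawson (see the introduction of \cite{TV}): \emph{given a minimal surface $f\colon M\to\S^n$, what is the moduli space of all minimal surfaces $g\colon M\to \S^m$, with $m$ arbitrary, that are isometric to $f$?}

The published answers concern special metrics. Superminimal surfaces are rigid \cite{Ba,BW}, and surfaces of constant curvature were classified by Kenmotsu \cite{Ke} and Bryant \cite{Br}. For non-flat $f$ in $\S^3$, Lawson \cite{L} conjectured that $g$ must be a direct sum
\begin{equation}\label{sum}
a_1f_{\theta_1}\oplus\dots\oplus a_sf_{\theta_s},\qquad a_1^2+\dots+a_s^2=1,
\end{equation}
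of associated surfaces of $f$. This was confirmed for certain exceptional surfaces $g$ by Sakaki \cite{Sa} and Vlachos \cite{V1}. In \cite{V2}, Vlachos found all isometric deformations of an exceptional surface that preserve its $a$-invariants. Tsouri and Vlachos \cite{TV} studied exceptional surfaces isometric to pseudoholomorphic curves in $\S^5$. These arguments rest on the holomorphicity of all Hopf differentials, which fails for a general minimal surface.

In this paper we answer the question for every surface of \emph{infinite order}. This means that, in the coordinate defined by the first non-zero Hopf differential, infinitely many derivatives of $f$ are algebraically independent. A surface of finite order is given by finitely many constants, whereas minimal surfaces in $\S^n$ depend on arbitrary holomorphic functions. We make no assumption on codimension, completeness or curvature ellipses.

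We first show that, in a suitable orthonormal basis, each component of $g$ is a height function of an associated surface of $f$ (Theorem \ref{main1}). We then attach to the metric a compact bordered Riemann surface $X$. The moduli space is the set of proper holomorphic maps from $X$ to the upper half-plane that satisfy finitely many linear equations and one linear matrix inequality, and $g$ is recovered from such a map by a residue formula (Theorem \ref{main2}). As an application, the conclusion \eqref{sum} of Lawson's conjecture holds for generic minimal surfaces in spheres of every dimension (Theorem \ref{generic}).

Surfaces of finite order behave differently. We exhibit two isometric minimal surfaces in $\S^5$ for which the conclusion of Theorem \ref{main1} fails (Theorem \ref{exotic}). We do not classify the deformations of surfaces of finite order, and we do not determine the order of closed surfaces of higher genus.

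The method is to encode $f$ in a rational pseudodifferential operator $R_f$ and to prove that $R_f$ and $R_g$ commute. Several ingredients come from earlier work. Isometric immersions are described by Gram tensors, as in \cite{dCW}. Krichever and Nekrasov \cite{KN1,KN2} studied harmonic maps into spheres through the Schr\"odinger operator and its pseudodifferential symmetries, and they obtained harmonic tori from meromorphic functions on the Fermi curve. Our curve plays a similar role without any periodicity. The passage from commuting operators to a real algebraic curve follows the pattern of \cite{BC,LKMV}. The principle that non-commuting symmetries force finite-dimensionality is familiar from the bispectral problem \cite{DG}.

Section 2 contains preliminaries, and Section 3 introduces the operator $R_f$. The two main results are proved in Sections 4 and 5. Section 6 deals with generic surfaces and Section 7 with the example.

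\section{Preliminaries}

Throughout, $(M,ds^2)$ is oriented and simply connected. A minimal surface is an isometric minimal immersion of $M$ into a unit sphere. We always take it to be substantial, by passing to the linear span of its image.

Let $z$ be a conformal coordinate, $w=\bar z$ and $ds^2=2V|dz|^2$. Let $\mathcal S$ be the space of complex solutions on $M$ of
\[
\psi_{zw}+V\psi=0 .
\]
The minimal surfaces are the maps $f\colon M\to\S^n$ with components in $\mathcal S$ and $\<f_z,f_z\>=0$, where $\<\,,\>$ is complex bilinear. They satisfy $\<f_z,f_w\>=V$. Everything is real analytic, so we treat $z$ and $w$ as independent variables. A prime means $\p/\p z$.

The \emph{height functions} of $f$ are the functions $\<f,v\>$, $v\in\R^{n+1}$. The \emph{Gram tensor} $K_f=\sum_a f_a\otimes f_a\in\mathcal S\otimes\mathcal S$ determines $f$ up to congruence. For $K=\sum\phi_j\otimes\chi_j$ we put $\tr K=\sum\phi_j\chi_j$.

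For $\mu\neq1$ consider the linear system
\begin{equation}\label{lax}
d\xi=\mu(\psi f_z\,dz+\psi_wf\,dw),\qquad\psi=\<f,\xi\>,
\end{equation}
for $\xi\colon M\to\C^{n+1}$. It says that $\xi$ is parallel for the connection
\[
\nabla_z\xi=\xi_z-\mu\<f,\xi\>f_z,\qquad
\nabla_w\xi=\xi_w-\frac{\mu}{1-\mu}\<f_w,\xi\>f .
\]
Write $1-\mu=\lambda^2$ and $\xi=\psi f+\lambda y$ with $y\perp f$. If $\overline\nabla$ is the connection of the sphere, then \eqref{lax} becomes
\begin{equation}\label{lax2}
\psi_z=\lambda\<f_z,y\>,\quad\overline\nabla_zy=-\lambda\psi f_z,\quad
\psi_w=\lambda^{-1}\<f_w,y\>,\quad\overline\nabla_wy=-\lambda^{-1}\psi f_w .
\end{equation}
This is the usual family of flat connections of a harmonic map (cf. \cite{DPW}). Thus the solutions of \eqref{lax} form a space $\mathcal V_\mu$ of dimension $n+1$. The map $\xi\mapsto\psi$ embeds $\mathcal V_\mu$ in $\mathcal S$, since $\psi=0$ makes $\xi$ a constant vector orthogonal to $f$. The bilinear form
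\[
(\xi,\tilde\xi)=\psi\tilde\psi+\<y,\tilde y\>=\<\xi^\flat,\tilde\xi\>,
\qquad \xi^\flat=\psi f+\lambda^{-1}y,
\]
is parallel, and the map $\xi\mapsto\xi^\flat$ is rational in $\mu$.

For $\lambda=e^{i\theta}$ the system \eqref{lax2} is real. We then call $\xi$ real if $\psi$ and $y$ are real. The functions $\psi$ of a real orthonormal basis of $\mathcal V_\mu$ are the components of the \emph{associated surface} $f_\theta$.

The surface $f$ is \emph{superminimal} if $\<f,f^{(j)}\>=0$ for all $j\geq1$, that is, if all its Hopf differentials vanish. We recall the harmonic sequence \cite{EW,BW}. It starts from $e_0=f$ and satisfies
\begin{equation}\label{toda}
\p_ze_j=e_{j+1}+\alpha_je_j,\qquad \p_we_j=-\gamma_je_{j-1},
\end{equation}
where $\alpha_0=0$, $\gamma_0=V$, $\gamma_{j+1}-\gamma_j=\p_w\alpha_j$ and $\alpha_j-\alpha_{j-1}=\p_z\log\gamma_j$. Some $\gamma_j$, $j\in\mathbb Z$, vanishes identically if and only if $f$ is superminimal. In particular, superminimality depends only on the metric. \emph{From now on $f$ is not superminimal.}

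Let $\F$ be the field of germs of meromorphic functions of $(z,w)$ at a base point of $M$. Put $\p=\p_z$ and
\[
\D=\F[\p],\qquad \mathcal M=\F[\p,\p_w]\big/\F[\p,\p_w](\p\p_w+V).
\]
The following lemma, with the same proof, also holds over every differential extension of $\F$.

\begin{lemma}\label{laplace}
Every non-zero submodule of $\mathcal M$ has finite codimension over $\F$. The module $\mathcal M$ is not finitely generated over $\D$.
\end{lemma}

\begin{proof}
Regard the $e_j$, $j\in\mathbb Z$, as independent symbols. Then \eqref{toda} makes $\bigoplus\F e_j$ a module in which $(\p\p_w+V)e_0=0$. The map $1\mapsto e_0$ sends the spanning set $\{\p^j,\p_w^j\}$ of $\mathcal M$ to a basis, so it is an isomorphism.

Suppose a submodule contains $\sum_{a\le j\le b}c_je_j$ with $c_ac_b\ne0$. Applying powers of $\p$ and of $\p_w$, we see that $e_a,\dots,e_b$ span the quotient. The second claim holds because $\p$ never lowers the index.
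\end{proof}

\begin{lemma}\label{wronskian}
If $\psi_1,\dots,\psi_r\in\mathcal S$ are linearly independent, then the Wronskian in $z$ of $\psi_1',\dots,\psi_r'$ is not identically zero.
\end{lemma}

\begin{proof}
Map $\mathcal M$ to $\F^r$ by $1\mapsto(\psi_1,\dots,\psi_r)$. The image is stable under both derivations. Hence it is spanned by constant vectors, and so it is $\F^r$.

Let $U_j$ be the image of $\bigoplus_{l\geq j}\F e_l$. Then $U_{j-1}=U_j+\p_wU_j$, so $U_j=U_{j+1}$ implies $U_{j-1}=U_j$. Since $U_j=U_{j+1}$ for large $j$, all $U_j$ coincide. Thus $U_1=\F^r$, which is the claim.
\end{proof}

Let $\ell\geq1$ be least with $q=\<f,f^{(\ell)}\>\not\equiv0$. Then $\<f^{(j)},f^{(\ell-j)}\>=(-1)^jq$, so $\ell$ is even. The form $q\,dz^\ell$ is holomorphic and is, up to sign, the first non-zero Hopf differential. A coordinate in which $q=1$ is called \emph{natural}. It is unique up to affine changes.

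\begin{definition}
The order of $f$ is the transcendence degree over $\C$ of the field generated by the components of $f$ and all their partial derivatives in a natural coordinate.
\end{definition}

The order is infinite if, for instance, the scalar curvature invariants of $ds^2$ include infinitely many algebraically independent functions. If the order is finite, the field above is the function field of an algebraic variety, and $f$ is obtained by integrating two commuting rational vector fields on it.

\section{The operator of a minimal surface}

Let $\Q\subset\F((\p^{-1}))$ be the skew field of rational pseudodifferential operators, that is, of fractions $A^{-1}B$ with $A,B\in\D$ (cf. \cite{CDK}). We often use the identity
\begin{equation}\label{parts}
\p^{-1}u'\p^{-1}=u\p^{-1}-\p^{-1}u .
\end{equation}
For $K=\sum\phi_j\otimes\chi_j\in\mathcal S\otimes\mathcal S$ put $R_K=\sum\phi_j\p^{-1}\chi_j'$. The \emph{operator of $f$} is
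\[
R_f=R_{K_f}=\sum_{j\geq1}(-1)^{j-1}\<f,f^{(j)}\>\p^{-j}=-q\p^{-\ell}+\cdots .
\]
Let $\Lambda=\p_w+\p^{-1}V$. Let $T^\dagger=\p^{-1}T^*\p$, where $T^*$ is the formal adjoint.

\begin{lemma}\label{basic}
(i) The map $K\mapsto R_K$ is injective. Moreover, $R_K^\dagger=R_K$ if and only if $K$ is symmetric and $(\tr K)'=0$.

(ii) $R_g$ commutes with $\Lambda$ for every minimal surface $g$.

(iii) If $T\in\Q$ and $T_w=T\p^{-1}V$, then $T=0$. This holds over every differential extension of $\F$.
\end{lemma}

\begin{proof}
(i) Take the $\phi_j$ linearly independent. By Lemma \ref{wronskian}, the functions $1,\phi_1,\phi_2,\dots$ have non-zero Wronskian. If $R_K=\p^{-1}u$, then taking adjoints and expanding gives $u=0$ and $\chi_j'=0$. Hence $K=0$. The second claim now follows from
\[
R_K^\dagger=R_{K^t}-\p^{-1}(\tr K)',
\]
which is a consequence of \eqref{parts}.

(ii) For $\phi,\chi\in\mathcal S$, \eqref{parts} gives $[\Lambda,\phi\p^{-1}\chi']=\p^{-1}\phi_w\chi_z-\phi\chi\p^{-1}V$. Sum this over the components of $g$.

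(iii) Left multiplication by $\D$ and the rule $\p_w\cdot U=U_w-U\p^{-1}V$ make $\Q$ a module over $\F[\p,\p_w]$. By Lemma \ref{laplace}, the submodule generated by $1$ is isomorphic to $\mathcal M$. Suppose that $T\neq0$ and $\p_w\cdot T=0$. Then $\D T$ is a submodule, and it meets $\D$ non-trivially because $T$ is a fraction. So $\mathcal M\cap\D T$ has finite codimension in $\mathcal M$ and is finitely generated over $\D$. This contradicts Lemma \ref{laplace}.
\end{proof}

\begin{proposition}\label{split}
If $R_f$ and $R_g$ commute, then in a suitable orthonormal basis each component of $g$ is a height function of an associated surface of $f$.
\end{proposition}

\begin{proof}
The matrix valued form $f_zg^t\,dz+fg_w^t\,dw$ is closed. Its sum with its conjugate is $d(fg^t)$, so it has a primitive $J=\frac12(fg^t+iI)$ with $I$ real. Since $(J^tf)_z=J^tf_z$ and $(Jg)_w=Jg_w$, one more differentiation shows that $J^tf$ and $Jg$ have components in $\mathcal S$. By \eqref{parts}, $R_fR_g=R_K$ with
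\[
K=\sum_b(J^tf)_b\otimes g_b+\sum_af_a\otimes(f-Jg)_a .
\]
Exchanging $f$ and $g$ replaces $J$ by $gf^t-J^t$ and gives $R_gR_f=R_{K^t}$. So $K$ is symmetric.

Let $E$ be the space of height functions of $f$. Choose the basis so that the first $s$ components of $g$ are independent modulo $E$ and the others lie in $E$. Modulo $E$ we obtain $\sum_{b\le s}(I^tf)_b\wedge g_b=0$. By Cartan's Lemma, $(I^tf)_b\equiv\sum_{c\le s}C_{bc}g_c$ with $C$ real and symmetric. After an orthogonal change of basis, $C$ is diagonal, with entries $c_b$.

Adding a constant vector to the column $J_b$ of $J$, we achieve $\<J_b,f\>=\frac12(1+ic_b)g_b$. Then $\xi=\mu J_b$ solves \eqref{lax} with $\mu=2/(1+ic_b)$ and $\psi=g_b$. Finally, $|1-\mu|=1$.
\end{proof}

We now relate $L=R_f^{-1}$ to the parameter $\mu$. Let $\N=\F[\mu]^{n+1}$, with the action
\[
\p\cdot a=a'+\mu\<a,f'\>f
\]
dual to $\nabla_z$. Thus $\p\cdot\xi^\flat=(\nabla_z\xi)^\flat$. Define
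\[
\iota\colon\N\to\Q,\qquad
\iota\Big(\sum a_j\mu^j\Big)=\sum a_j^t\,\p^{-1}f'\,L^{j+1}.
\]
Then $\iota(f)=1$ and $\iota(\mu a)=\iota(a)L$, and $\iota$ is $\D$-linear.

Conjugation on the circle $|1-\mu|=1$ extends to $\F(\mu)$ by sending $1-\mu$ to $(1-\mu)^{-1}$. The real structure of Section 2 is then $\xi\mapsto\overline{\xi^\flat}$, and it interchanges $\nabla_z$ and $\nabla_w$.

We also need a remark on denominators. Consider a vector or an endomorphism over $\F(\mu)$, with least monic denominator $p$. If it is killed by $\nabla_z$, then $p$ divides $p'$, so $p'=0$. If it is killed by $\nabla_w$, then $p$ divides $(1-\mu)p_w$, so $p_w=0$.

\begin{lemma}\label{module}
(i) There are $A,B\in\D$, with $A$ monic of order $n+1$ and $B\neq0$ of lower order, such that $1\mapsto f$ induces an isomorphism
\[
\D[\mu]\big/\D[\mu](A-\mu B)\cong\N .
\]
In particular, $A=BL$.

(ii) For base points in an open dense set, there are solutions $\xi_1,\dots,\xi_s$ of $\nabla_z\xi=0$, polynomial in $\mu$ with holomorphic coefficients, whose span $\mathcal C$ over $\F(\mu)$ satisfies $\ker\iota=\N\cap\mathcal C^\flat$. The space $\mathcal C$ is parallel and real, and $\det\big((\xi_j,\xi_l)\big)\ne0$.

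The same $A$, $B$ and $\xi_j$ serve over every differential extension of $\F$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{wronskian}, $f,\dots,f^{(n)}$ is a basis of $\F^{n+1}$. Let $A$ be the monic operator of order $n+1$ that kills the components of $f$. By induction, $\p^j\cdot f=f^{(j)}+\mu B_j\cdot f$ with $B_j\in\D$ of order less than $j$. So $f$ generates $\N$ over $\D[\mu]$, and $A\cdot f=\mu B\cdot f$ with $B$ of order at most $n$. The resulting surjection is an isomorphism, since both modules are free of rank $n+1$ over $\F[\mu]$. Applying $\iota$ gives $A=BL$.

(ii) Let $a\in\ker\iota$ have top term $a_j\mu^j$. The coefficient of $\p^{\ell(j+1)-1}$ in $\iota(a)$ shows that $\<a_j,f'\>=0$. Hence the elements of $\ker\iota$ of degree at most $j$ form a finite-dimensional $\p$-stable space. For large $j$ they generate $\ker\iota$ over $\F[\mu]$.

This space is defined by linear equations over the field generated by the derivatives of $f$. It is therefore compatible with extension of $\F$, and off an analytic set it has a holomorphic basis killed by $\p$. From this basis choose a maximal $\F(\mu)$-independent set and write it as $\xi_1^\flat,\dots,\xi_s^\flat$. The $\xi_j$ are polynomial in $\mu$. If $0\neq p\in\F[\mu]$ and $\iota(pa)=0$, comparison of orders gives $\iota(a)=0$. Thus $\ker\iota=\N\cap\mathcal C^\flat$.

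Every solution of $\nabla_z\xi=0$ that is rational in $\mu$ lies in $\mathcal C$. Indeed, we may clear the denominator of $\xi^\flat$, and then $\p\,\iota(\xi^\flat)=0$ in the skew field $\Q$. By flatness this applies to $\nabla_w\xi_j$, so $\mathcal C$ is parallel. The conjugate space $\mathcal C'$ is then parallel too.

On the circle, the form $(\,,)$ is positive definite on real vectors. Hence it pairs $\mathcal C$ and $\mathcal C'$ perfectly. The basis of $\mathcal C'$ dual to $\xi_1,\dots,\xi_s$ consists of rational solutions of $\nabla_z\xi=0$. Therefore $\mathcal C'=\mathcal C$, and the form is non-degenerate on $\mathcal C$.
\end{proof}

\section{A splitting theorem for isometric minimal surfaces}

We can now state the first main result.

\begin{theorem}\label{main1}
Let $f\colon(M,ds^2)\to\S^n$ be a minimal surface of infinite order, and let $g\colon(M,ds^2)\to\S^m$ be any minimal surface. Then $R_f$ and $R_g$ commute, and $g$ is congruent to an orthogonal sum
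\[
A_1f_{\theta_1}\oplus\dots\oplus A_sf_{\theta_s},
\]
where the $A_j$ are constant linear maps.
\end{theorem}

Infinite order provides a formal variation of $f$, which one may picture as proportional to $e^{kz}$ with $k$ large. It extends to $g$, and we show that this is impossible unless the two operators commute.

\begin{proof}
By Proposition \ref{split}, it suffices to prove commutativity. We use a natural coordinate.

\smallskip
\textit{(i) A formal variation.}
Mixed derivatives of $f$ are polynomials in the pure ones, and the $w$-derivatives are conjugate to the $z$-derivatives. So for some component $x$ of $f$, the functions $x,x',x'',\dots$ are algebraically independent.

No Wronskian of finitely many distinct monomials in these functions vanishes identically. Otherwise $x$ would satisfy an algebraic differential equation in $z$ whose finitely many coefficients depend only on $w$, and the transcendence degree would be finite. Choose the base point $z=0$ so that none of these countably many Wronskians vanishes there, and so that Lemma \ref{module}(ii) applies. Then $x_0=x(\cdot,0)$ satisfies no algebraic differential equation over $\C$.

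Let $\F_1$ be the field of meromorphic germs in $z$. The K\"ahler differentials $\Omega_{\F_1/\C}$ form an $\F_1[\p]$-module, in which $dx_0$ generates a free submodule. Let $\p$ act on $\F_1((k^{-1}))$ as $\p_z+k$. Every non-zero operator acts bijectively, so this module is injective by Baer's criterion. Hence there is a $\C$-linear derivation
\[
\delta\colon\F_1\to\F_1((k^{-1})),\qquad \delta(u')=(\p_z+k)\delta u,\qquad\delta x_0=1 .
\]

Extend $\delta$ coefficientwise to $\hat\F=\F_1((w))\supset\F$. It commutes with $\p_w$. The elements $u$ for which the powers of $k$ in $\delta u$ are bounded above form a differential subfield $\F_b$, and $\delta$ maps $\F_b$ to $\hat\F((k^{-1}))$.

The components of $g$ lie in $\F_b$. Indeed, applying $\delta$ to $g_{zw}=-\<g_z,g_w\>g$ gives, for $u=\delta g$,
\[
(k+\p_z+gg_z^t)u_w=-\<(k+\p_z)u,g_w\>g-Vu .
\]
By induction on $j$, the coefficient of $w^j$ in $u$ has degree in $k$ at most that of $u|_{w=0}$. The same argument applies to $f$. The coefficients of the $\xi_j$ also lie in $\F_b$, by induction on the power of $\mu$ in $\xi_j'=\mu\<f,\xi_j\>f'$. Note that $\delta f\neq0$.

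\smallskip
\textit{(ii) The variation is inner.}
Take $\D,\Q,\N$ over $\hat\F$, and write $\D_b,\Q_b$ for the rings over $\F_b$. The substitution $\p\mapsto\p+k$ sends non-zero elements of $\D$ to units of $\D((k^{-1}))$. It therefore extends to a homomorphism $\tau\colon\Q\to\D((k^{-1}))$. If $T=t\p^j+\cdots$, then $\tau(T)=tk^j+O(k^{j-1})$.

Applied to coefficients, $\delta$ satisfies
\begin{equation}\label{leibniz}
\delta(TU)=\delta(T)U+\tau(T)\delta(U)
\end{equation}
on $\D_b$. This says that $T\mapsto\left(\begin{smallmatrix}\tau T&\delta T\\0&T\end{smallmatrix}\right)$ is a homomorphism. So $\delta$ extends to a map $\Q_b\to\Q((k^{-1}))$ satisfying \eqref{leibniz}. For $T=P_1^{-1}P_2$ we have
\begin{equation}\label{fraction}
\delta T=\tau(P_1)^{-1}\big(\delta P_2-\delta(P_1)T\big),
\end{equation}
so the coefficients of $\delta T$ lie in $\D+\D T$. The rule \eqref{leibniz} remains valid after adjoining $\p_w$, with $\tau\p_w=\p_w$ and $\delta\p_w=0$.

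Let $T$ be $R_f$ or $R_g$. As $T$ is non-zero of negative order, the map $Z\mapsto ZT-\tau(T)Z$ is bijective on $\Q((k^{-1}))$. The unique solution of
\begin{equation}\label{inner}
\delta T=ZT-\tau(T)Z
\end{equation}
is
\begin{equation}\label{series}
Z=\sum_{j\geq0}\tau(T)^j\,\delta(T)\,T^{-j-1}.
\end{equation}
The map $\delta_0U=\delta U-ZU+\tau(U)Z$ satisfies \eqref{leibniz} and kills $T$. Applied to $\Lambda T=T\Lambda$, it gives $\delta_0(\Lambda)T=\tau(T)\delta_0(\Lambda)$. Hence $\delta_0\Lambda=0$, that is,
\begin{equation}\label{Zw}
(\p+k)^{-1}\delta V+Z_w-Z\p^{-1}V+(\p+k)^{-1}VZ=0 .
\end{equation}
The top coefficient $U$ of the difference of two solutions of \eqref{Zw} satisfies $U_w=U\p^{-1}V$. By Lemma \ref{basic}(iii), $R_f$ and $R_g$ thus give the same $Z$. So \eqref{inner} holds for every $T$ in the skew field $\mathcal A$ that they generate over $\C$.

\emph{Assume from now on that $\mathcal A$ is not commutative.} Let $U\in\mathcal A$ have the largest negative order. If all elements of order zero had leading coefficient in $\C$, successive subtraction would give $\mathcal A\subset\C((U))$, which is commutative. So some $T\in\mathcal A$ has order zero and non-constant leading coefficient $h$. From $[\Lambda,T]=0$ we get $h_w=0$, hence $h'\neq0$. Then $[R_f,T]$ has order exactly $-\ell-1$, and so $\mathcal A$ also contains an element of order one.

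\smallskip
\textit{(iii) The coefficients of $Z$ generate a finitely generated $\D$-module.}
Write $Z=\sum Z_jk^{-j}$. With $T$ as just chosen, put
\[
Y_j=\D+\D T+\sum_{l\le j}\D Z_l,\qquad Y_j^+=Y_j+\D T^2 .
\]
By \eqref{fraction} and \eqref{inner}, $Z_jT-hZ_j\in Y_{j-1}$. In particular, $Y_jT\subset Y_j^+$. The maps $Y_{j-1}^+/Y_{j-1}\to Y_j^+/Y_j$ are surjections of finite-dimensional $\hat\F$-spaces. For large $j$ they are bijective, so $Y_j\cap Y_{j-1}^+=Y_{j-1}$.

For such $j$, let $P\in\D$ be monic of least order with $PZ_j\in Y_{j-1}$. Then $PZ_jT\in Y_{j-1}^+$, so
\[
PhZ_j\in Y_j\cap Y^+_{j-1}=Y_{j-1}.
\]
Thus $[P,h]Z_j\in Y_{j-1}$. If $P$ had positive order, $[P,h]$ would be non-zero and of smaller order, because $h'\neq0$. Hence $P=1$, and the sequence $Y_j$ is eventually constant.

\smallskip
\textit{(iv) The coefficients of $Z\p^{-1}$ are differential operators.}
Since $\tau A-\mu\tau B=k^{n+1}+\cdots$ is invertible, there is a unique $\beta=\sum\beta_jk^{-j}$ in $\N((k^{-1}))$ with
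\begin{equation}\label{beta}
(\tau A-\mu\tau B)\cdot\beta=-(\delta A-\mu\,\delta B)\cdot f .
\end{equation}
Applying $\delta$ to $A=BL$ and using \eqref{inner} for $L$, we find
\[
\tau(A)Z-\tau(B)ZL=-\delta A+\delta(B)L .
\]
This equation determines $Z$, so $\iota(\beta)=Z$. Similarly, $\psi_l=\<f,\xi_l\>$ satisfies $(A-\mu B)\psi_l=0$, and applying $\delta$ gives $\<\beta,\xi_l\>=\delta\psi_l$. The degrees in $\mu$ of the $\<\beta_j,\xi_l\>$ are therefore bounded.

By Lemma \ref{module}(ii), the $\D$-linear map
\[
a\mapsto\big(\iota(a),\<a,\xi_1\>,\dots,\<a,\xi_s\>\big)
\]
is injective on $\N$. Together with (iii), this shows that the $\beta_j$ generate a finitely generated $\D$-module.

Let $F_r=\sum_{l\le r}\mu^l\D\cdot f$, and let $r\geq 0$ be least such that all $\beta_j$ lie in $F_r$. Suppose that $r\geq1$. Since $\tau B$ is a unit of $\D((k^{-1}))$, \eqref{beta} gives $\mu\beta_j\in F_r$ for all $j$. By Lemma \ref{module}(i), both $F_r/F_{r-1}$ and $F_{r+1}/F_r$ are isomorphic to $\D/\D B$, and multiplication by $\mu$ identifies them. So all $\beta_j$ lie in $F_{r-1}$, a contradiction.

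Hence $r=0$ and $Z\in\D((k^{-1}))$. Now \eqref{Zw} yields $Z\p^{-1}\in\D((k^{-1}))$.

\smallskip
\textit{(v) Symbols.}
Give $\p^jk^l$ the weight $j+l$. For a non-zero element of $\hat\F((\p^{-1}))((k^{-1}))$ whose weights are bounded above, let its symbol $\sigma$ be the part of top weight, with $\p$ replaced by $\zeta$ and $k$ by $1$. The symbol lies in $\hat\F((\zeta))$ and is multiplicative. For $T=t\p^j+\cdots$ we have $\sigma(T)=t\zeta^j$ and $\sigma(\tau T)=t(1+\zeta)^j$. By \eqref{fraction}, $\sigma(\delta T)$ is a rational function of $\zeta$ with no finite poles other than $0$ and $-1$.

We compute $\sigma(\delta R_f)$. Put $y_j=\<\delta f,f^{(j)}\>$. These have bounded degree in $k$, and not all of them vanish. From $R_f=1-f^t\p^{-1}f\p$ we get
\[
\delta R_f=-\sum_{j\geq0}\Big((-1)^jy_j\p^{-j-1}+(\p+k)^{-j-1}y_j\Big)\p .
\]
Let $N=\max_j(\deg_ky_j-j)$, and let $c_j$ be the coefficient of $k^{N+j}$ in $y_j$. Only finitely many $c_j$ are non-zero, and $\sigma(\delta R_f)=-\zeta p(\zeta)$ with
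\[
p(\zeta)=\sum_jc_j\Big((1+\zeta)^{-j-1}-(-\zeta)^{-j-1}\Big)\neq0 .
\]
In the expansion of $p$ at infinity, the coefficient of $\zeta^{-l-1}$ is $(-1)^l$ times
\[
c_l+\sum_j(-1)^j\binom ljc_j .
\]
This is also the coefficient of $k^{N+l}$ in
\[
\delta\<f,f^{(l)}\>=y_l+\sum_j(-1)^j\binom lj(\p_z+k)^{l-j}y_j .
\]
In a natural coordinate, $\<f,f^{(l)}\>$ is constant for $l\le\ell$. Hence $p=O(\zeta^{-\ell-2})$ at infinity.

By \eqref{series}, $Z$ has bounded weight, and $Z\ne0$ because $\delta R_f\neq0$. Let $b=\sigma(Z\p^{-1})$. For an element $U=t\p+\cdots$ of $\mathcal A$ of order one, \eqref{inner} gives $\sigma(\delta U)=-t\zeta b$. So $b$ is rational, with no finite poles other than $0$ and $-1$. For $R_f$, \eqref{inner} gives
\[
b(\zeta)\big(\zeta^{-\ell}-(1+\zeta)^{-\ell}\big)=p(\zeta).
\]
As $\ell$ is even, both $p$ and the factor in parentheses change sign under $\zeta\mapsto-1-\zeta$. Thus $b$ is invariant. By (iv), $b$ has no pole at $0$, hence none at $-1$. Moreover, $b=O(\zeta^{-1})$ at infinity. So $b=0$, a contradiction.
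\end{proof}

\section{The moduli space}

By the jet of a holomorphic function along a divisor $D=\sum n_jx_j$ we mean its Taylor coefficients of order less than $n_j$ at each $x_j$. A \emph{spectrahedron} is a subset of a finite-dimensional real vector space given by affine equations and a linear matrix inequality. We write $\mathbb H$ for the upper half-plane.

\begin{theorem}\label{main2}
Let $f\colon(M,ds^2)\to\S^n$ be a minimal surface of infinite order. There exist a connected compact bordered Riemann surface $X$, an effective divisor $D$ in its interior $X^\circ$, a spectrahedron $\Sigma$ in the space of jets along $D$, and a bijection $g\mapsto T_g$ between
\begin{itemize}
\item the congruence classes of minimal surfaces $g\colon(M,ds^2)\to\S^m$, with $m$ arbitrary, and
\item the proper holomorphic maps $X^\circ\to\mathbb H$ whose jet along $D$ lies in $\Sigma$.
\end{itemize}
Furthermore:

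(i) There is a point $o\in X^\circ$ with $T_g(o)=i$ for all $g$. Direct sums correspond to convex combinations, and the associated family corresponds to the rotations of $\mathbb H$ about $i$.

(ii) To each $x\in\p X$ belongs an orthogonal projection $f_x\colon M\to\R^r$ of an associated surface of $f$, with $r$ independent of $x$, such that
\[
K_g=\sum_{T_g(x)=\infty}\rho_xK_{f_x}+\mathcal P(T_g),\qquad
\rho_x=\operatorname{Res}_x(T_g\,d\theta)>0 .
\]
Here $\theta$ is defined by $T_f=\cot\theta$. The tensor $\mathcal P(T_g)$ is positive semidefinite and depends linearly on the jet of $T_g$ along $D$.
\end{theorem}

\begin{corollary}\label{lawson}
Suppose in addition that every parallel endomorphism of \eqref{lax} that is rational in $\mu$ is scalar. Then every minimal surface isometric to $f$ is congruent to a direct sum \eqref{sum}.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main2}]
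\textit{(i) The curve.}
By Schur's theorem, the centraliser of a pseudodifferential operator of non-zero order is commutative (cf. \cite{Go}). So, by Theorem \ref{main1}, the operators $R_g$ of all minimal surfaces $g$ commute. Identify $\mu$ with $L$, and let $\mathcal L$ be the algebra they generate over $\C(\mu)$. Put
\[
T_g=i(1-2R_g).
\]
By Lemma \ref{basic}(i), $T_g$ determines $g$ up to congruence. If $1-\mu=e^{2i\theta}$, then $T_f=\cot\theta$.

Extend $\iota$ to $\N\otimes_{\C[\mu]}\C(\mu)$ and call its image $\mathcal I$. For $\xi\in\mathcal V_\nu$ and $\chi=\<f,\xi\>$, one finds $(1-\nu)\,\p\cdot\xi^\flat=(\mu-\nu)\chi'f$, where $\flat$ is taken at $\nu$. Therefore
\begin{equation}\label{residue}
\p^{-1}\chi'=\iota\Big(\frac{1-\nu}{\mu-\nu}\,\xi^\flat\Big).
\end{equation}
Take $\nu=1-e^{2i\theta_0}$. For a real orthonormal basis of $\mathcal V_\nu$ we have $\sum\chi\,\xi^\flat=f$. Hence $R_{f_{\theta_0}}=(1-\nu)/(\mu-\nu)$, that is,
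\begin{equation}\label{rotation}
T_{f_{\theta_0}}=\cot(\theta-\theta_0).
\end{equation}
This is the composition of $T_f$ with a rotation about $i$. The same holds for any $g$ in place of $f$.

By \eqref{residue} and Theorem \ref{main1}, each $R_g$ lies in $\mathcal I=\D\,\C(L)$. So right multiplication by $T\in\mathcal L$ preserves $\mathcal I$. It commutes with $\D$, with $\mu$, and with the action of $\p_w$ from the proof of Lemma \ref{basic}(iii).

The map $\iota$ intertwines that action of $\p_w$ with the dual of $\nabla_w$. To see this, note that $\p\cdot f_w=(\mu-1)Vf$ gives $\iota(f_w)=\p^{-1}V(L-1)$. Then, for $a\in\F^{n+1}$,
\[
\p_w\cdot\iota(a)=\iota(a_w)-\<a,f\>\p^{-1}VL
=\iota\Big(a_w+\frac{\mu}{1-\mu}\<a,f\>f_w\Big).
\]

By Lemma \ref{module}(ii), $\F(\mu)^{n+1}=\mathcal C\oplus\mathcal C^\perp$, and over $\F(\mu)$ the module $\mathcal I$ is dual to $\mathcal C^\perp$. So right multiplication by $T$ is the transpose of a parallel endomorphism $\Xi_T$ of $\mathcal C^\perp$. We extend $\Xi_T$ by zero on $\mathcal C$. Its denominator lies in $\C[\mu]$, and
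\[
T=\iota(\Xi_T^tf).
\]
Off its poles, $\Xi_T(\nu)$ is an endomorphism of $\mathcal V_\nu$. We identify $\mathcal V_\nu$ with $\C^{n+1}$ by evaluation at the base point.

Thus $T\mapsto\Xi_T$ embeds the domain $\mathcal L$ in a matrix algebra over $\C(\mu)$. So $\mathcal L$ is a finite field extension of $\C(\mu)$, and is the function field of a compact Riemann surface $\hat X$. Diagonalising a primitive element gives, for general $\nu$,
\begin{equation}\label{spectral}
\Xi_T(\nu)=\sum_{\mu(x)=\nu}T(x)\,\Pi_x .
\end{equation}
The $\Pi_x$ are mutually annihilating projections of one rank $r\geq1$, and they depend meromorphically on $x\in\hat X$. The negative of the order of an operator is a valuation on $\mathcal L$. It defines a point $o$, at which all $R_g$ vanish.

\smallskip
\textit{(ii) Residues.}
Let $\Pi$ be the orthogonal projection onto $\mathcal C^\perp$. At a value $\nu\neq1$ where $\Pi$ is regular, let $E_\nu\subset\mathcal S$ correspond to $\Pi\mathcal V_\nu$. These spaces are linearly independent. Indeed, by \eqref{residue}, a relation $\sum\chi_j=0$ with $\chi_j=\<f,\xi_j\>\in E_{\nu_j}$ implies that $\Pi^t$ kills $\sum\frac{1-\nu_j}{\mu-\nu_j}\xi_j^\flat$. Taking residues gives $\xi_j=0$.

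Suppose that $\Xi_T$ vanishes at infinity and has only simple poles $\nu_j\neq1$. Write
\[
\Xi_T=\sum_j\frac{1-\nu_j}{\mu-\nu_j}\,\Xi_j,\qquad
\Xi_j=\sum_l(\tilde\xi_{jl},\cdot\,)\,\xi_{jl},\qquad \xi_{jl},\tilde\xi_{jl}\in\Pi\mathcal V_{\nu_j}.
\]
Then \eqref{residue} gives
\begin{equation}\label{kernel}
T=R_K,\qquad K=\sum_{j,l}\chi_{jl}\otimes\tilde\chi_{jl},\qquad \tr K=\<f,\Xi_T(1)f\> .
\end{equation}
All elements of $\mathcal L$ are fixed by $\dagger$, so $K$ is symmetric by Lemma \ref{basic}(i). By independence, each $\Xi_j$ is symmetric. Any $T\in\mathcal L$ can be brought to this form by multiplying it by a rational function of $\mu$ with sufficiently many general simple poles. Hence every $\Xi_T$ is symmetric for $(\,,)$.

\smallskip
\textit{(iii) The real structure.}
By Theorem \ref{main1}, we may write $g_b=\<f,\xi_b\>$ with $\xi_b=g_bf+\lambda_by_b\in\mathcal V_{\nu_b}$ real. Let $\xi=\psi f+\lambda y\in\Pi\mathcal V_\mu$ be real, with $|\lambda|=1$ and $\lambda$ general. By \eqref{residue},
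\[
\<f,\Xi_{R_g}\xi\>=\sum_bg_b\,
\frac{\lambda_b^2\,g_b\psi+\lambda\lambda_b\<y_b,y\>}{\lambda_b^2-\lambda^2}.
\]
The real part of this is $\psi/2$. So $\Xi_{T_g}$ is real and symmetric on the circle.

It follows that conjugation defines an antiholomorphic involution of $\hat X$ for which all $T_g$ are real functions. It also follows, by \eqref{spectral} and continuity, that $T_g(x)\in\R\cup\{\infty\}$ whenever $T_f(x)\in\R\cup\{\infty\}$.

The construction so far used only that the operators commute, through Proposition \ref{split}. So we may exchange $f$ and $g$, and
\[
\Gamma=T_g^{-1}(\R\cup\{\infty\})
\]
is independent of $g$. This set has no isolated points, and the $T_g$ separate all but finitely many points of $\hat X$. Hence $\Gamma$ is the fixed set of the involution.

The complement of such a fixed set has at most two components. So $X^\circ=T_f^{-1}(\mathbb H)$ is connected, and $\hat X$ is the double of its closure $X$. Since $T_g(o)=i$, each $T_g$ maps $X^\circ$ properly to $\mathbb H$.

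Any proper map $T\colon X^\circ\to\mathbb H$ extends by reflection to $\hat X$. It is unramified along $\Gamma$ and respects the boundary orientation, as $T_f=\cot\theta$ does. So its poles are simple and lie on $\Gamma$, and at each of them
\[
\rho_x(T)=\operatorname{Res}_x(T\,d\theta)>0 .
\]

For general $x\in\Gamma$, $\Pi_x$ is a real orthogonal projection. It is therefore bounded along $\Gamma$ and has no poles there. Let $f_x$ be the map whose components come from a real orthonormal basis of the image of $\Pi_x$, and let $E_x\subset\mathcal S$ be their span. By (ii), the spaces $E_x$, $x\in\Gamma$, are linearly independent.

\smallskip
\textit{(iv) The image of $g\mapsto T_g$.}
Let $\mathcal R$ be the real vector space of real meromorphic functions on $\hat X$ whose poles are simple and lie on $\Gamma$. Choose $D\geq3o$ in $X^\circ$ so that $D$ and its mirror image together dominate the sum of the polar divisor of $\Pi_x$ and the fibres of $\mu$ over $1$ and $\infty$. Let $\mathcal R_0\subset\mathcal R$ consist of the functions with zero jet along $D$.

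For $T\in\mathcal R_0$, \eqref{spectral} shows that $\Xi_T$ has only simple poles, all on the circle, and vanishes at $1$ and $\infty$. Since $d\mu/(1-\mu)=-2i\,d\theta$, \eqref{kernel} gives
\begin{equation}\label{deep}
T=-2iR_K,\qquad K=\sum_x\rho_x(T)K_{f_x},\qquad\tr K=0 .
\end{equation}

Let $\mathcal W$ be the space of all $T\in\mathcal R$ of the form $i(\tr K-2R_K)$, with $K$ real and symmetric and $\tr K$ constant. The tensor $K=K(T)$ is unique and linear in $T$. The space $\mathcal W$ contains $\mathcal R_0$ and all $T_g$. By \eqref{deep}, the linear map
\[
\mathcal P(T)=K(T)-\sum_x\rho_x(T)K_{f_x}
\]
vanishes on $\mathcal R_0$, so it depends only on the jet along $D$. Define $\Sigma$ as the set of jets of those $T\in\mathcal W$ for which $\mathcal P(T)\geq0$ and the operator $T-i$ has order less than $-2$. The last condition is affine in the jet at $o$, so $\Sigma$ is a spectrahedron.

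Let $T$ be proper, with jet in $\Sigma$. Then $T\in\mathcal W$, because $\mathcal W\supset\mathcal R_0$. Also $K(T)\geq0$ and $\tr K(T)=1$. Hence $K(T)=K_g$ for a map $g$ into a sphere with components in $\mathcal S$. The condition on the order says that $\<g_z,g_z\>=0$. So $g$ is a minimal surface and $T=T_g$.

Conversely, let $g$ be a minimal surface. It remains to show that $\mathcal P(T_g)\geq0$. All values of $\mathcal P$ lie in $E\otimes E$ for one finite-dimensional $E\subset\mathcal S$. There is a finite set $\Gamma_0$ such that
\[
E\cap\bigoplus_{x\notin\Gamma_0}E_x=0 .
\]
If $T_g$ has no pole on $\Gamma_0$, then $\mathcal P(T_g)$ is a diagonal block of $K_g\geq0$, and so it is positive semidefinite. By \eqref{rotation}, this applies to all but finitely many associated surfaces of $g$. It holds for $g$ itself by continuity of the jets.

Assertion (i) of the theorem follows from \eqref{rotation} and the linearity of $K\mapsto R_K$. Assertion (ii) is the definition of $\mathcal P$.
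\end{proof}

\begin{proof}[Proof of Corollary \ref{lawson}]
All $\Xi_T$ are scalar, so $\mathcal L=\C(\cot\theta)$. If $T_g$ has poles $\theta_j$ with residues $\rho_j>0$, then $T_g-\sum\rho_j\cot(\theta-\theta_j)$ is a real constant. Evaluation at $o$ shows that the constant is zero and that $\sum\rho_j=1$. By \eqref{rotation}, $K_g=\sum\rho_jK_{f_{\theta_j}}$.
\end{proof}

\section{Generic minimal surfaces}

Germs of minimal surfaces in $\S^n$ are described by holomorphic null curves, their normalised potentials \cite{DPW}. Let $\eta$ be a holomorphic germ at $0$ with values in $\C^n$, such that $\<\eta,\eta\>=0$ and $\eta(0)\ne0$. Solve
\[
f'=\sum\eta_ae_a,\qquad e_a'=-\eta_af,
\]
starting from the standard basis of $\R^{n+1}$. Take the solution as $f(z,0)$ and its conjugate as $f(0,w)$.

The Goursat problem $f_{zw}=-\<f_z,f_w\>f$ with these data has a unique analytic solution. It is real by uniqueness. It is a minimal surface in $\S^n$ because $\<f,f\>_{zw}=-2V(\<f,f\>-1)$, which forces $\<f,f\>=1$ and then $\<f_z,f_z\>_w=0$.

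Up to congruence, every germ arises in this way. Real orthogonal transformations of $\eta$ give congruent surfaces, and $f_\theta$ has potential $e^{i\theta}\eta$. Along $w=0$, in the frame $e_a$, the system \eqref{lax2} reads
\begin{equation}\label{potential}
\psi'=\lambda\<\eta,y\>,\qquad y'=-\lambda\psi\eta .
\end{equation}

We call $f$ \emph{generic} if every polynomial relation over $\C$ among $\eta,\eta',\eta'',\dots$ holds for all null curves. The null cone is parametrised by
\[
\eta=u_0\big(1-\<u,u\>,\ i(1+\<u,u\>),\ 2u\big),\qquad u\in\C^{n-2}.
\]
Thus $f$ is generic whenever $u_0$ and the components of $u$ are differentially independent. By the Wronskian criterion, this holds if their Taylor coefficients are algebraically independent over $\mathbb Q$.

\begin{theorem}\label{generic}
Let $f\colon(M,ds^2)\to\S^n$, $n\geq3$, be a generic minimal surface. Then every minimal surface isometric to $f$, in a sphere of any dimension, is congruent to a direct sum $a_1f_{\theta_1}\oplus\dots\oplus a_sf_{\theta_s}$.
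\end{theorem}

\begin{proof}
By genericity, $\eta$ lies in no hyperplane and $q=\<\eta',\eta'\>\not\equiv0$. So $f$ is substantial and not superminimal. If $f$ had finite order, then $f(z,0)$, the frame $e_a$ and $\eta$ would be differentially algebraic over the differential field generated by $q$. But $\eta$ has differential transcendence degree $n-1\geq2$. So $f$ has infinite order, and it remains to check the hypothesis of Corollary \ref{lawson}.

Write \eqref{potential} as $v'=\lambda\sum\eta_aG_av$. The matrices $G_a$ generate $\mathfrak{so}(n+1)$. A non-scalar rational parallel endomorphism yields a non-zero traceless solution $\Xi=\sum_{j=0}^N\Xi_j\lambda^j$ of
\[
\Xi'=\lambda\sum_a\eta_a[G_a,\Xi].
\]
This means that $\Xi_0'=0$, that $\Xi_j'=\sum\eta_a[G_a,\Xi_{j-1}]$, and that $\sum\eta_a[G_a,\Xi_N]=0$.

The derivatives of the last equation form a linear system for the values of $\Xi_0,\dots,\Xi_N$ at a point. A non-zero solution exists exactly when all maximal minors of this system vanish. These minors are polynomials in $\eta,\eta',\dots$. By genericity, such a $\Xi$ then exists for every null curve.

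Choose a polynomial null curve $P$ whose values at points $z_1,\dots,z_n\neq0$ form a basis of $\C^n$, and take $\eta=P/\prod(z-z_j)$. No non-trivial linear combination of the forms $\eta_a\,dz$ has a rational primitive. This implies that their iterated integrals are linearly independent \cite{DDMS}. Solving for the $\Xi_j$ successively, we get
\[
0=\int_0^z\sum_a\eta_a[G_a,\Xi_N]
=\sum_{l=1}^{N+1}\ \sum_{a_1,\dots,a_l}\Big(\int_0^z\eta_{a_1}\int_0\cdots\int_0\eta_{a_l}\Big)
\operatorname{ad}G_{a_1}\cdots\operatorname{ad}G_{a_l}\,\Xi_{N+1-l}(0).
\]
So each $\Xi_j(0)$ is killed by a power of each $\operatorname{ad}G_a$. These operators are semisimple, so $\Xi_j(0)$ commutes with $\mathfrak{so}(n+1)$. Being traceless, it vanishes. Hence $\Xi=0$, a contradiction.
\end{proof}

\section{An example of finite order}

\begin{theorem}\label{exotic}
There are isometric minimal surfaces $f,g\colon M\to\S^5$ such that some height function of $g$ is not a finite sum of height functions of associated surfaces of $f$.
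\end{theorem}

\begin{proof}
Let $\epsilon_0,\dots,\epsilon_4$ be a unitary basis of $\C^5$ with $\bar\epsilon_j=\epsilon_{4-j}$. Choose $c_j\in\C$ so that the products $p_j=c_jc_{4-j}$ are
\[
(p_0,\dots,p_4)=(1,\ i,\ -2-2i,\ i,\ 1).
\]
Since $\sum p_j=0$, the curve $\eta=\sum c_jz^j\epsilon_j$ is null. Let $f$ be the corresponding minimal surface, on a small disc $M$ about $0$.

The potential of $f(e^{i\alpha}z)$ is $e^{3i\alpha}O_\alpha\eta$, where $O_\alpha\epsilon_j=e^{i(j-2)\alpha}\epsilon_j$ defines a real orthogonal map. So $f(e^{i\alpha}z)$ is congruent to $f_{3\alpha}$, and $V$ depends only on $|z|$. Therefore $g(z)=f(\bar z)$ induces the same metric. Its potential is $\overline{\eta(\bar z)}$.

Let $\psi$ be a height function of $f_\theta$, with $\psi(z,0)=\sum a_sz^s$. Eliminating $y$ from \eqref{potential} gives
\[
(s+6)a_{s+6}=-e^{2i\theta}r(s)a_s,\qquad r(s)=\sum_{j=0}^4\frac{p_j}{s+j+1},\qquad s\geq0 .
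\]
Here $r(s)\neq0$, since its real part is positive. Height functions of $g$ satisfy the same recursion with $\overline{r(s)}$ in place of $e^{2i\theta}r(s)$.

Suppose that $\<g,g(0)\>$ is a finite sum of height functions of surfaces $f_{\theta_l}$. Comparing the coefficients of $z^{6j}$, we find constants $b_l$ with
\[
u_j:=\prod_{s=0}^{j-1}\frac{\overline{r(6s)}}{r(6s)}=\sum_lb_le^{2ij\theta_l},\qquad j\geq0 .
\]
We have $|u_j|=1$, and $u_{j+1}/u_j$ is a rational function of $j$, so it has a limit $\omega$. Thus $u_{j+1}-\omega u_j$ is a finite trigonometric sum that tends to zero, and it must vanish identically. This gives $\bar p_j=\omega p_j$ for all $j$, which is impossible because $p_0=1$ and $p_1=i$.
\end{proof}

The surfaces $f$ and $g$ are not congruent, so they are not superminimal. By Theorem \ref{main1}, they have finite order.

\end{document}
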